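\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The optimal exponent for the regular Green constant]{The Optimal Exponent in Quantitative Rigidity via the Regular Green Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

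\noindent\textbf{Abstract.} \textit{Let $(M^{n\ge3},g)$ be non-parabolic with $\Ric\ge0$, and let $H_p$ be the regular Green constant at $p$. We prove that
$\frac1R d_{\mathrm{GH}}(B_p(R),B_0^{\R^n}(R))\le C_n(H_pR^{n-2})^{\lfloor n/2\rfloor/(n-2)}$, and that the exponent is optimal in every dimension. The exponent known previously was $[88(n+1)(4n+1)]^{-1}$. We also bound the same distance by the square root of the volume deficit of a larger ball, and linearly by the volume deficit at infinity.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the paper, $(M^n,g)$ is a complete connected non-compact Riemannian manifold with $n\ge3$ and $\Ric\ge0$. We fix $p\in M$ and put $r=d(p,\cdot)$. When $M$ is non-parabolic, $G$ denotes its minimal positive Green function, normalized by
\[
-\Delta G(p,\cdot)=(n-2)\sigma_{n-1}\delta_p,\qquad \sigma_{n-1}=|\mathbb S^{n-1}|.
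\]
Laplacian comparison gives $G(p,\cdot)\ge r^{2-n}$. Colding \cite{Col12} proved monotonicity formulas for $b=G^{1/(2-n)}$ and deduced that, in dimension three, enough regularity of $|\nabla b|^2$ at the pole forces $M=\R^3$. Huang and Xiong \cite{HX} traced this rigidity to the constant term of the expansion
\begin{equation}\label{eq:expansion}
G(p,\cdot)=r^{2-n}+H_p+O_1(r),
\end{equation}
where $O_1(r)$ stands for a function that is $O(r)$ and has bounded gradient. The number $H_p\ge0$ is the \emph{regular Green constant}. It vanishes only on $\R^n$.

We measure the deviation from $\R^n$ at scale $R$ by
\[
\E(R)=\frac1R\,d_{\mathrm{GH}}\bigl(B_p(R),B_0^{\R^n}(R)\bigr),\qquad
\delta(R)=1-\frac{\Vol B_p(R)}{\omega_nR^n}.
\]
Here $d_{\mathrm{GH}}$ is the pointed Gromov--Hausdorff distance, and balls carry the restricted distance. Assuming \eqref{eq:expansion}, Huang, Luo and Zhou \cite[Theorem 1.1]{HLZ} proved
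\begin{equation}\label{eq:HLZ}
\E(R)\le C_n\bigl(H_pR^{n-2}\bigr)^{\alpha_n},\qquad \alpha_n=\frac1{88(n+1)(4n+1)}.
\end{equation}
To our knowledge this is the best estimate of its kind so far. We determine the optimal exponent.

\begin{theorem}[Sharp quantitative rigidity]\label{main}
Suppose that $M$ is non-parabolic and that
$H_p:=\liminf_{x\to p}\bigl(G(p,x)-r(x)^{2-n}\bigr)$
is finite, as is the case under \eqref{eq:expansion}. Then for every $R>0$,
\begin{equation}\label{eq:main}
\frac1R\,d_{\mathrm{GH}}\bigl(B_p(R),B_0^{\R^n}(R)\bigr)\le C_n\bigl(H_pR^{n-2}\bigr)^{\gamma_n},
\qquad \gamma_n=\frac{\lfloor n/2\rfloor}{n-2}.
\end{equation}
For each $n\ge3$, the estimate is false with any larger exponent, even among manifolds satisfying \eqref{eq:expansion}.
\end{theorem}

For $n=3,4,5,6,7,\dots$ the exponent is $1,1,\frac23,\frac34,\frac35,\dots$, and it always exceeds $\frac12$. For comparison, $\alpha_3=1/4576$. The value of $\gamma_n$ can be understood as follows. Finiteness of $H_p$ forces $\delta(s)=o(s^{n-2})$. A Ricci-flat perturbation of the Euclidean metric of size $s^k$ lowers the volume ratio only by $O(s^{2k})$. The least integer $k$ with $2k>n-2$ is $\lfloor n/2\rfloor$.

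We derive Theorem \ref{main} from estimates that involve only volumes. Put $\AVR=1-\lim_{s\to\infty}\delta(s)$.

\begin{theorem}\label{thm:volume}
There is $\Lambda=\Lambda(n)$ such that the following hold for all $R>0$.
\begin{enumerate}
\item[(i)] $\E(R)\le C_n\,\delta(\Lambda R)^{1/2}$.
\item[(ii)] $\E(R)\le C_n(1-\AVR)$.
\item[(iii)] If $k\ge1$ is an integer and $g_{ij}=\delta_{ij}+O(|x|^k)$ in normal coordinates at $p$, then
\[
\E(R)\le C_{n,k}\,R^k\int_0^\infty\frac{\delta(s)}{s^{k+1}}\dd s .
\]
\end{enumerate}
The exponent $\frac12$ in \textup{(i)} is optimal for $n\ge4$. The exponent $1$ in \textup{(ii)} is optimal for $n\ge3$.
\end{theorem}

The hypothesis of (iii) is automatic for $k\le2$. For $n\ge4$, finiteness of $H_p$ requires curvature to vanish at $p$ in the sense of \cite[Theorem 3.3]{HLZ}. The following consequence of (i) holds at every pole.

\begin{corollary}\label{cor:green}
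If $M$ is non-parabolic, $x\ne p$ and $R=d(p,x)$, then
\[
\E(R)\le C_n\bigl(R^{n-2}G(p,x)-1\bigr)^{1/2}.
\]
\end{corollary}

Theorem \ref{thm:volume} gives sharp rates in the almost maximal volume theorem of Colding \cite{Col97}; see also Cheeger--Colding \cite{CC96}. Power rates with dimension-dependent exponents were obtained by Aubry \cite{Aub} for the sphere, and by Xu and Zhou \cite{XZ} on a much smaller concentric ball. A quantitative almost splitting theorem appears in \cite{Xu}. Colding and Minicozzi \cite{CM} bounded the distance from an annulus to a cone by a Hessian integral of $b^2$. Almost rigidity in terms of $|\nabla b|$ was proved by Honda and Peng \cite{HP}, and for positive Ricci curvature by Kim and Park \cite{KP}.

The proof of \eqref{eq:HLZ} builds an approximating cone at each scale. We work with harmonic maps $\Phi$ into $\R^n$ instead, in three steps. First, we show that $\Phi$ distorts distances by at most a constant times the mean of $|\langle\nabla\Phi^i,\nabla\Phi^j\rangle-\delta_{ij}|$, with no loss of a power or a logarithm. This rests on the canonical Reifenberg theorem of Cheeger, Jiang and Naber \cite{CJN} and on an almost monotone quantity along line segments. The latter comes from a form of the classical stress-energy identity for harmonic maps. Second, we construct maps $\Phi$ whose Bochner energy is bounded linearly by $\delta$. This step is a volume version of the sharp cone-splitting theorem of \cite{CJN}; for a Green function version see Breiner--Park \cite{BP}. Third, we correct $\Phi$ order by order at $p$, in the manner of the pointwise elliptic estimates of Calder\'on--Zygmund \cite{CZ} and Caffarelli \cite{Caf}. From \cite{HLZ} we take the idea of controlling $\delta$ through the Riesz measure of $G-r^{2-n}$.

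\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the known tools. Section \ref{sec:deficit} compares volume deficits at different centers and bounds them by the Green function. Sections \ref{sec:linear}, \ref{sec:charts} and \ref{sec:decay} carry out the three steps above. Section \ref{sec:proof} proves \eqref{eq:main}, and Section \ref{sec:sharp} proves the optimality statements. Appendix \ref{app} gives a lower bound for $\E$ that is used in the last two sections.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations}
We write $B_s=B_p(s)$ and $\B_s=B_0^{\R^n}(s)$. The Euclidean metric and Laplacian are $g_0$ and $\Delta_0$. Constants $c,C>0$ depend only on $n$, and in Section \ref{sec:decay} also on $k$. We set $q=n/(n-1)$. The function $\delta$ is non-decreasing by the Bishop--Gromov theorem, and $\E\le2$.

For a harmonic map $\Phi$ into $\R^n$, put
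\[
h_\Phi^{ij}=\delta_{ij}-\langle\nabla\Phi^i,\nabla\Phi^j\rangle,\qquad
Q(\Phi)=\sum_i\Bigl(|\nabla^2\Phi^i|^2+\Ric(\nabla\Phi^i,\nabla\Phi^i)\Bigr).
\]
We use $Q$ for scalar harmonic functions as well. Bochner's formula, applied to linear combinations of the $\Phi^i$, gives
\begin{equation}\label{eq:bochner}
-\Delta h_\Phi\ge0\ \text{ as a matrix},\qquad \tr(-\Delta h_\Phi)=2Q(\Phi).
\end{equation}
For a smooth function $\psi$ on $\R^n$, summing over repeated indices,
\begin{equation}\label{eq:chain}
\Delta(\psi\circ\Phi)=(\Delta_0\psi)(\Phi)-h_\Phi^{ij}\,(\partial_i\partial_j\psi)(\Phi).
\end{equation}

\subsection*{Elliptic estimates}
The following standard facts hold for balls with any center.
\begin{enumerate}
\item[(E1)] If $v$ is subharmonic, then $\sup_{B_s}v\le C\fint_{B_{2s}}|v|$. If $v$ is harmonic, then also $s\sup_{B_s}|\nabla v|\le C\fint_{B_{2s}}|v|$. See \cite{LS,CY}.
\item[(E2)] The $L^1$ and $L^2$ Neumann--Poincar\'e inequalities hold on $B_s$ with constant $Cs$. See \cite{Bus}.
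\item[(E3)] If $v$ is smooth and $\Delta v\ge0$, then $s^2\fint_{B_s}\Delta v\le C\fint_{B_{2s}}|v|$. This follows from the cutoff functions of \cite[Theorem 6.33]{CC96}.
\item[(E4)] If $v\ge0$ is superharmonic on $B_{2s}$, then $(\fint_{B_s}v^q)^{1/q}\le C\inf_{B_s}v$. This weak Harnack inequality holds because $q<n/(n-2)$. It follows from Moser iteration \cite[Theorem 8.18]{GT} with the Sobolev and Poincar\'e inequalities of \cite{SC}.
\end{enumerate}

\begin{lemma}\label{lem:potential}
Let $\Omega$ be a smooth domain with $B_{2s}\subset\Omega\subset B_{3s}$. Let $w\in H_0^1(\Omega)$ be continuous with $-\Delta w=\mu$, where $\mu$ is a non-negative measure or has bounded density. Then
\begin{equation}\label{eq:potential}
\fint_{B_{2s}}|w|+\Bigl(\fint_{B_s}|w|^q\Bigr)^{1/q}+s\fint_{B_s}|\nabla w|\le Cs^2\frac{|\mu|(\Omega)}{\Vol B_s}.
\end{equation}
Consequently, for smooth $v$ on $B_{4s}$ and $0<\theta\le1$,
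\begin{align}
\Bigl(\fint_{B_s}|v|^q\Bigr)^{1/q}+s\fint_{B_s}|\nabla v|&\le C\fint_{B_{4s}}\bigl(|v|+s^2|\Delta v|\bigr),\label{eq:L1}\\
\fint_{B_{\theta s}}\Bigl|v-\fint_{B_{\theta s}}v\Bigr|&\le C\fint_{B_{4s}}\bigl(\theta|v|+\theta^{-n}s^2|\Delta v|\bigr).\label{eq:osc}
\end{align}
\end{lemma}

\begin{proof}
Take $s=1$. Splitting $\mu$, we may assume $\mu\ge0$, so that $w\ge0$. Let $u\in H^1_0(\Omega)$ solve $-\Delta u=1$, and pick $y$ with $r(y)=4$. Since $\Delta d_y^{-n}\ge2n\,d_y^{-n-2}\ge c$ on $\Omega$, the maximum principle gives $u\le C$. Hence $\int_\Omega w=\int_\Omega u\dd\mu\le C\mu(\Omega)$. The $L^q$ bound now follows from (E4).

Test $-\Delta w\ge0$ with $\phi^2w^{1-q}$, where $\phi$ is a cutoff function and a small positive constant has been added to $w$. This gives $\fint_{B_1}w^{-q}|\nabla w|^2\le C(\fint_{B_2}w)^{2-q}$. The gradient bound follows from the Cauchy--Schwarz inequality and the $L^q$ bound.

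For \eqref{eq:L1} and \eqref{eq:osc}, take $\mu=-\Delta v\dd V$ and apply (E1) to the harmonic function $v-w$.
\end{proof}

\subsection*{Qualitative almost rigidity}
We use Cheeger--Colding theory only through the following statement.

\begin{theorem}\label{thm:CC}
For each $\eps>0$ there is $\kappa=\kappa(n,\eps)>0$ such that the following hold whenever $\delta(s/\kappa)\le\kappa$.
\begin{enumerate}
\item[(a)] There is a harmonic map $\Phi_0:B_s\to\R^n$ with $\Phi_0(p)=0$ and $\fint_{B_s}|h_{\Phi_0}|\le\eps$. It distorts distances by at most $\eps s$, and its image is $\eps s$-dense in $\B_s$.
\item[(b)] If $\Phi:B_{4s}\to\R^n$ is harmonic and $\fint_{B_{4s}}|h_\Phi|\le\kappa$, then
\[
|\Phi(x)-\Phi(y)|\ge(1-\eps)s^{-\eps}d(x,y)^{1+\eps}\qquad\text{for }x,y\in B_s.
\]
\end{enumerate}
\end{theorem}

By \cite[Theorem 0.8]{Col97}, the hypothesis makes large balls Gromov--Hausdorff close to Euclidean balls. Part (a) is then the existence of splitting maps \cite{Col97,CC96}. Part (b) is the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}. The gradient and Hessian bounds required of a splitting map there hold on $B_{2s}$ by \eqref{eq:bochner}, (E1) and (E3).

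\section{Volume Deficit Estimates via the Green Function}\label{sec:deficit}

For $x\in M$, let $j_x$ be the Jacobian of $\exp_x$, extended by zero beyond the cut locus. By Bishop's theorem, $0\le j_x\le1$ and $j_x$ is non-increasing along rays. The missing volume of $B_x(s)$ is
\[
W(x,s)=\omega_ns^n-\Vol B_x(s)=\int_{|v|<s}(1-j_x(v))\dd v .
\]
The first lemma lets us move the center without an additive error.

\begin{lemma}\label{lem:missing}
For all $x,y\in M$ and $s>0$, we have $W(x,s)\le W(y,s+d(x,y))$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit-speed minimizing geodesic from $x$ to $y$. Let $\phi$ be smooth and non-increasing, equal to $1$ on $(-\infty,s]$ and to $0$ near $+\infty$. Put
\[
D(t)=\int_{\R^n}\phi(|v|-t)\dd v-\int_M\phi\bigl(d(\gamma(t),z)-t\bigr)\dd V(z).
\]
Fix $t$. For almost every $z=\exp_{\gamma(t)}v$, the function $d(\gamma(\cdot),z)$ is differentiable at $t$, with derivative $-\langle\gamma'(t),v/|v|\rangle$. An odd function of $v$ has zero Euclidean integral, so dominated convergence gives
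\[
D'(t)=\int_{T_{\gamma(t)}M}-\phi'(|v|-t)\Bigl(1+\Bigl\langle\gamma'(t),\frac v{|v|}\Bigr\rangle\Bigr)\bigl(1-j_{\gamma(t)}(v)\bigr)\dd v\ge0 .
\]
Thus $D(0)\le D(d(x,y))$. Now let $\phi$ decrease to $1_{(-\infty,s]}$.
\end{proof}

The next proposition is an integrated form of \cite[Proposition 3.5]{HLZ}, and its proof uses the same representation formula. The integrability that it provides avoids a logarithmic loss when $n=3,4$.

\begin{proposition}\label{prop:green}
If $M$ is non-parabolic, $x\ne p$ and $R=r(x)$, then
\begin{equation}\label{eq:greendeficit}
G(p,x)-R^{2-n}\ge(n-2)\int_0^\infty\frac{\delta(s)}{(R+s)^{n-1}}\dd s .
\end{equation}
In particular,
\begin{equation}\label{eq:dini}
\int_0^\infty\frac{\delta(s)}{s^{n-1}}\dd s\le\frac{H_p}{n-2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $c_n=(n-2)\sigma_{n-1}$. By Laplacian comparison, $\Delta r^{2-n}=-c_n\delta_p+\nu$ for a Radon measure $\nu\ge0$. Hence $G(p,\cdot)-r^{2-n}$ is non-negative and superharmonic with Riesz measure $\nu$, and it dominates the Green potential of $\nu$. Since $G(x,y)\ge d(x,y)^{2-n}\ge(R+r(y))^{2-n}$,
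\[
G(p,x)-R^{2-n}\ge\frac1{c_n}\int_M(R+r)^{2-n}\dd\nu=\frac{n-2}{c_n}\int_0^\infty\frac{\nu(\overline B_s)}{(R+s)^{n-1}}\dd s .
\]
Let $a(t)$ be the mean of $1-j_p$ on $\{|v|=t\}$. It is non-decreasing, so $a(t)\ge\delta(s)$ for $t\ge s$. For $\phi$ as in the previous proof,
\[
\int_M\phi(r)\dd\nu=c_n+(n-2)\int_Mr^{1-n}\phi'(r)\dd V=c_n\int_s^\infty-\phi'(t)a(t)\dd t\ge c_n\delta(s).
\]
Therefore $\nu(\overline B_s)\ge c_n\delta(s)$, which proves \eqref{eq:greendeficit}. Letting $x\to p$ gives \eqref{eq:dini} by monotone convergence.
\end{proof}

\section{Linear Distortion Estimate via Harmonic Maps}\label{sec:linear}

\begin{theorem}\label{thm:linear}
There is $\kappa_1=\kappa_1(n)>0$ with the following property. Suppose that $\delta(s/\kappa_1)\le\kappa_1$. Let $\Phi:B_{100s}\to\R^n$ be harmonic, with $\Phi(p)=0$ and
\[
\fint_{B_{100s}}|h_\Phi|\le\eta\le\kappa_1 .
\]
Then
\[
\bigl||\Phi(x)-\Phi(y)|-d(x,y)\bigr|\le C\eta s\quad\text{for }x,y\in B_s,\qquad \B_{(1-C\eta)s}\subset\Phi(B_s).
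\]
In particular, $\E(s)\le C\eta$.
\end{theorem}

\begin{proof}
We may assume $s=1$ and $\eta>0$. Put $\eps=1/(10n^2)$. For $\kappa_1$ small, Bishop--Gromov gives $\Vol B_y(\rho)\ge c\rho^n$ for $y\in B_{10}$ and $\rho\le100$.

\smallskip
\noindent\textbf{Step 1. Normalization and smoothing.}
By \eqref{eq:bochner} and (E1), $h_\Phi\ge-C\eta I$ on $B_{50}$. After dividing $\Phi$ by $\sqrt{1+C\eta}$, we may assume that $h=h_\Phi$ satisfies
\[
0\le h\le I\ \text{ on }B_{50},\qquad \int_{B_{100}}|h|\le C\eta .
\]
Then $\Phi$ is $1$-Lipschitz on $B_{25}$, and $\tau=\tr h$ is a non-negative superharmonic function on $B_{50}$ with $|h|\le\tau\le n$. Theorem \ref{thm:CC}(b) gives
\begin{equation}\label{eq:holder}
|\Phi(x)-\Phi(y)|\ge\tfrac12d(x,y)^{1+\eps}\qquad\text{on }B_{10}.
\end{equation}
So $U=B_{10}\cap\Phi^{-1}(\B_4)$ lies in $B_8$. By invariance of domain, $\Phi:U\to\B_4$ is a homeomorphism.

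Fix a radial $\chi\in C_c^\infty(\B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $\B_3$. Let $\Gamma_t(a)=(4\pi t)^{-n/2}e^{-|a|^2/4t}$. For a bounded function $f$ on $U$, define
\[
f_t(a)=\int_Uf\,\chi(\Phi)\,\Gamma_t(a-\Phi)\dd V,\qquad a\in\R^n .
\]
Then $\partial_tf_t=\Delta_0f_t$ and $|D^lf_t|\le C_lt^{-l/2}|f|_{2t}$. For $1\le t\le2$, the matrix $h_t$ and its derivatives of bounded order are $O(\eta)$.

From now on, $a\in\B_2$ and $0<t\le1$. We claim that
\begin{equation}\label{eq:quadratic}
(|h|^2)_{2t}(a)\le Ct^{-n\eps/2}\,\tau_t(a)^q .
\end{equation}
Let $y=\Phi^{-1}(a)\in B_4$ and $m=\inf_{B_y(\sqrt t)}\tau$. Since $\Phi$ is $1$-Lipschitz, $\tau_t(a)\ge cm$. For $\rho\ge\sqrt t$, inequality \eqref{eq:holder} shows that $U\cap\{|\Phi-a|<\rho\}$ lies in $B_y(\rho')$, where $\rho'=\min\{12,2\rho t^{-\eps/2}\}$. By (E4),
\[
\int_{U\cap\{|\Phi-a|<\rho\}}|h|^2\le C\int_{B_y(\rho')}\tau^q\le C\rho^nt^{-n\eps/2}m^q .
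\]
Summing over $\rho=2^i\sqrt t$ with the Gaussian weights proves \eqref{eq:quadratic}.

\smallskip
\noindent\textbf{Step 2. Differential inequalities.}
Put
\[
\mathcal R_t=t^{-1}(|h|^2)_{2t}+\eta .
\]
In the computations below, a term containing a derivative of $\chi$ is supported at distance at least $1$ from $a$. There $\Gamma_t(a-\cdot)$ and its derivatives are bounded uniformly in $t$. Each such term carries a factor $|h|$, so it is $O(\eta)$.

The Jacobian of $\Phi$ is $J=\sqrt{\det(I-h)}=1-\tau/2+O(|h|^2)$. Let $\psi\in C_c^\infty(\B_4)$. Harmonicity of $\Phi^j$ and the area formula give, respectively,
\[
\int_U\bigl((\partial_j\psi)(\Phi)-h^{ij}(\partial_i\psi)(\Phi)\bigr)=0,\qquad \int_U(\partial_j\psi)(\Phi)\,J=0 .
\]
Subtracting, we obtain
\[
\Bigl|\int_U\Bigl(h^{ij}(\partial_i\psi)(\Phi)-\frac\tau2(\partial_j\psi)(\Phi)\Bigr)\Bigr|\le C\int_U|h|^2|D\psi|(\Phi).
\]
Take $\psi=\chi\cdot(D^\alpha\Gamma_t)(a-\cdot)$ with $|\alpha|=3$. Then for each $j$,
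\begin{equation}\label{eq:div}
t\,\Bigl|D^3\Bigl(\sum_i\partial_ih_t^{ij}-\tfrac12\partial_j\tau_t\Bigr)\Bigr|\le C\mathcal R_t .
\end{equation}

Next let $S$ be a smooth field of non-negative symmetric matrices with compact support in $\B_4$. By \eqref{eq:bochner}, $\int_Uh^{ij}\Delta(S_{ij}\circ\Phi)\le0$. So \eqref{eq:chain} gives
\[
\int_Uh^{ij}(\Delta_0S_{ij})(\Phi)\le C\int_U|h|^2|D^2S|(\Phi).
\]
The choice $S=\chi\,\Gamma_t(a-\cdot)I$ yields
\begin{equation}\label{eq:super}
\partial_t\tau_t\le C\mathcal R_t .
\end{equation}
The matrix $2t\partial_i\partial_j\Gamma_t(z)+\delta_{ij}\Gamma_t(z)=z_iz_j\Gamma_t(z)/2t$ is also non-negative. Given $\mathcal I\subset\{1,\dots,n\}$, let $S$ be $\chi$ times the $\mathcal I\times\mathcal I$ block of this matrix, evaluated at $a-\cdot$. This yields
\begin{equation}\label{eq:block}
\Delta_0\Bigl(2t\sum_{i,j\in\mathcal I}\partial_i\partial_jh_t^{ij}+\sum_{i\in\mathcal I}h_t^{ii}\Bigr)\le C\mathcal R_t .
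\end{equation}
We insert \eqref{eq:div} into \eqref{eq:block}. For $\mathcal I=\{1,\dots,n\}$ the result is
\begin{equation}\label{eq:point}
\partial_t(t\,\partial_t\tau_t)\le C\mathcal R_t .
\end{equation}
For $\mathcal I=\{2,\dots,n\}$ we write
\[
\sum_{i,j\ge2}\partial_i\partial_jh_t^{ij}=\sum_{j\ge2}\partial_j\sum_{i\ge1}\partial_ih_t^{ij}-\partial_1\sum_{j\ge2}\partial_jh_t^{1j},
\]
and the result is
\begin{equation}\label{eq:line}
\partial_t\bigl(t\,\partial_t\tau_t-h_t^{11}\bigr)\le\partial_1Z_t+C\mathcal R_t,\qquad
Z_t=t\,\Delta_0\Bigl(\partial_1\tau_t+2\sum_{j\ge2}\partial_jh_t^{1j}\Bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3. A logarithmic bound at points.}
Put $t_0=\eta^4$ and fix $a\in\B_2$. Suppose that $\tau_t(a)\le\eta^{1-\eps}$ for all $t\in[t_1,1]$, where $t_1\ge t_0$. This holds for $t_1$ near $1$. On $[t_1,1]$, inequality \eqref{eq:quadratic} and the choice of $\eps$ give
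\[
(|h|^2)_{2t}(a)\le C\eta^{q(1-\eps)-2n\eps}\le C\eta^{1+\eps}.
\]
Hence $\int_{t_1}^1\mathcal R_t(a)\dd t\le C\eta$. Integrating \eqref{eq:point} twice from $t=1$, we get $\tau_t(a)\le C\eta\log(e/t)$ on $[t_1,1]$. For $\kappa_1$ small, this is at most $\frac12\eta^{1-\eps}$. By continuity we may therefore take $t_1=t_0$. So on $\B_2\times[t_0,1]$,
\begin{equation}\label{eq:bounds}
(|h|^2)_{2t}\le C\eta^{1+\eps},\qquad \int_{t_0}^1\mathcal R_t\dd t\le C\eta,\qquad |Z_t|\le C\eta\,t^{-1/2}\log(e/t).
\end{equation}
The last bound uses $|D^3h_t|\le Ct^{-3/2}\tau_{2t}$.

\smallskip
\noindent\textbf{Step 4. A linear bound on segments.}
Let $x,y\in B_2$, and let $\sigma\subset\B_2$ be the segment from $\Phi(x)$ to $\Phi(y)$. After a rotation of $\R^n$, we may assume that $\sigma$ is parallel to the first axis. Integrate \eqref{eq:line} over $\sigma\times[t_0,1]$. The term $\partial_1Z_t$ contributes only the values of $Z_t$ at the endpoints of $\sigma$, and $t^{-1/2}\log(e/t)$ is integrable. So \eqref{eq:bounds} gives
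\[
\int_\sigma\bigl(h^{11}_t-t\,\partial_t\tau_t\bigr)\big|_{t=t_0}\le C\eta .
\]
By \eqref{eq:super} and \eqref{eq:bounds}, $t\,\partial_t\tau_t\le C\eta$ at $t=t_0$. Hence
\begin{equation}\label{eq:h11}
\int_\sigma h_{t_0}^{11}\le C\eta .
\end{equation}

\smallskip
\noindent\textbf{Step 5. Construction of a short curve.}
The Jacobian of the map $(\Phi^2,\dots,\Phi^n)$ is
\[
J'=\sqrt{\det(\delta_{ij}-h^{ij})_{i,j\ge2}}\le J+\tfrac12h^{11}+C|h|^2 .
\]
The area formula gives $J_t\le1$. By the coarea formula, Fubini's theorem, \eqref{eq:bounds} and \eqref{eq:h11},
\begin{equation}\label{eq:coarea}
\int_{\B_1}\mathcal H^1\bigl(U\cap\Phi^{-1}(\sigma+z)\bigr)\Gamma_{t_0}(z)\dd z\le\int_\sigma J'_{t_0}\le|\Phi(x)-\Phi(y)|+C\eta .
\end{equation}
For $z\in\B_1$, the set $U\cap\Phi^{-1}(\sigma+z)$ is an arc. By \eqref{eq:holder}, its endpoints lie within $2|z|^{1/2}$ of $x$ and $y$. So its $\mathcal H^1$-measure is at least $d(x,y)-4|z|^{1/2}$. Moreover,
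\[
\int_{\B_1}\Gamma_{t_0}\ge1-Ct_0,\qquad \int_{\R^n}|z|^{1/2}\Gamma_{t_0}(z)\dd z=Ct_0^{1/4}=C\eta .
\]
Thus \eqref{eq:coarea} gives $d(x,y)\le|\Phi(x)-\Phi(y)|+C\eta$. The opposite inequality holds because $\Phi$ is $1$-Lipschitz.

Finally, let $a\in\B_1$. Then $\Phi^{-1}(a)\in B_2$ by \eqref{eq:holder}, so $r(\Phi^{-1}(a))\le|a|+C\eta$. This proves $\B_{1-C\eta}\subset\Phi(B_1)$.
\end{proof}

\section{Harmonic Charts via the Volume Deficit}\label{sec:charts}

\begin{proposition}\label{prop:chart}
There is $\kappa_2=\kappa_2(n)>0$ such that, if $\delta(s/\kappa_2)\le\kappa_2$, then some harmonic map $\Psi:B_s\to\R^n$ with $\Psi(p)=0$ satisfies
\[
s^2\fint_{B_s}Q(\Psi)+\fint_{B_s}|h_\Psi|^2\le C\delta(11s).
\]
\end{proposition}

\begin{proof}
Take $s=1$ and write $\delta=\delta(11)$. Fix a smooth domain $\Omega$ with $B_4\subset\Omega\subset B_6$. For $x\in B_2$, put $u_x=d_x^2/2$ and $\mu_x=n\dd V-\Delta u_x\ge0$.

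Let $\phi\ge0$ be a smooth function equal to $1$ on $[0,8]$ and to $0$ on $[9,\infty)$. The function $n\phi(|v|)+|v|\phi'(|v|)$ has integral zero on $\R^n$. Therefore, by Lemma \ref{lem:missing},
\[
\mu_x(\Omega)\le\int_M\phi(d_x)\dd\mu_x=\int_{T_xM}\bigl(n\phi+|v|\phi'\bigr)(j_x-1)\dd v\le CW(x,9)\le C\delta .
\]
Solve $\Delta f_x=n$ in $\Omega$ with $f_x=u_x$ on $\partial\Omega$. The barrier in Lemma \ref{lem:potential} gives $|f_x|\le C$. Applying (E1) to the harmonic function $f_x-nt^2/2$ on $\Omega\times\R$, we get $|\nabla f_x|\le C$ on $B_2$. By \eqref{eq:potential},
\begin{equation}\label{eq:fu}
\fint_{B_2}\bigl(|f_x-u_x|+|\nabla f_x-\nabla u_x|\bigr)\le C\delta .
\end{equation}
Since $|\nabla u_x|^2=2u_x$ almost everywhere, it follows that $\fint_{B_2}\bigl||\nabla f_x|^2-2f_x\bigr|\le C\delta$. Bochner's formula reads
\[
\tfrac12\Delta\bigl(|\nabla f_x|^2-2f_x\bigr)=|\nabla^2f_x-g|^2+\Ric(\nabla f_x,\nabla f_x).
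\]
So (E3) gives
\begin{equation}\label{eq:hessf}
\fint_{B_1}\bigl(|\nabla^2f_x-g|^2+\Ric(\nabla f_x,\nabla f_x)\bigr)\le C\delta .
\end{equation}

Let $\Phi_0:B_4\to\R^n$ be the map in Theorem \ref{thm:CC}(a), for a small $\eps=\eps(n)$. Choose $x_i\in B_2$ with $|\Phi_0(x_i)-e_i|\le4\eps$. Then $|u_p-u_{x_i}+\frac12-\Phi_0^i|\le C\eps$ on $B_2$. Define the harmonic functions
\[
\widetilde\Psi^i=f_p-f_{x_i}+\tfrac12 .
\]
By \eqref{eq:hessf} and $\Ric\ge0$, we have $\fint_{B_1}Q(\widetilde\Psi)\le C\delta$. By \eqref{eq:fu} and (E1), we have $|\nabla(\widetilde\Psi-\Phi_0)|\le C(\eps+\delta)$ on $B_1$. So the mean $A$ of $(\langle\nabla\widetilde\Psi^i,\nabla\widetilde\Psi^j\rangle)$ over $B_1$ satisfies $|A-I|\le\frac12$.

Put $\Psi=A^{-1/2}(\widetilde\Psi-\widetilde\Psi(p))$. Then $h_\Psi$ has mean zero on $B_1$, and $|\nabla h_\Psi|\le C|\nabla^2\Psi|$ there. The bound for $h_\Psi$ follows from (E2).
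\end{proof}

We now fix $\Lambda=1100/(\kappa_1\kappa_2)$, where we may assume $\kappa_1,\kappa_2\le1$.

\begin{proof}[Proof of Theorem \ref{thm:volume}\textup{(i)}]
If $\delta(\Lambda R)$ is below a small dimensional constant, apply Proposition \ref{prop:chart} with $s=100R$, and then Theorem \ref{thm:linear}. Otherwise use $\E\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
Restricting the integral in \eqref{eq:greendeficit} to $s\ge\Lambda R$ gives
$R^{n-2}G(p,x)-1\ge(1+\Lambda)^{2-n}\delta(\Lambda R)$. Now apply Theorem \ref{thm:volume}(i).
\end{proof}

The next lemma says that $h_\Phi$ is harmonic up to the volume deficit and a quadratic error.

\begin{lemma}\label{lem:Q}
Let $\Phi:B_s\to\R^n$ be harmonic, and put $\eta=\fint_{B_s}|h_\Phi|$. Then
\[
s^2\fint_{B_{s/400}}|\Delta h_\Phi|\le C\bigl(\delta(\Lambda s)+\eta^2\bigr).
\]
\end{lemma}

\begin{proof}
Take $s=100$ and $\Phi(p)=0$. By \eqref{eq:bochner}, it suffices to bound $\fint_{B_{1/4}}Q(\Phi)$. This is at most $C\eta$ by (E3), so we may assume that $\eta$ and $\delta(\Lambda s)$ are both small.

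Let $\Psi$ be the map on $B_{100}$ given by Proposition \ref{prop:chart}, and put $\xi=\eta+\delta(\Lambda s)^{1/2}$. By Theorem \ref{thm:linear}, both $\Phi$ and $\Psi$ distort distances on $B_1$ by at most $C\xi$. By polarization,
\[
|\Phi(x)\cdot\Phi(y)-\Psi(x)\cdot\Psi(y)|\le C\xi\qquad\text{for }x,y\in B_1 .
\]
Choose $y_i\in B_1$ with $\Phi(y_i)=e_i/2$. The harmonic function $v_i=\Phi^i-2\Psi(y_i)\cdot\Psi$ then satisfies $|v_i|\le C\xi$ on $B_1$. By (E1), and by (E3) applied to $|\nabla v_i|^2$, we get $\fint_{B_{1/4}}Q(v_i)\le C\xi^2$. Finally, $Q(\Phi^i)\le2Q(v_i)+CQ(\Psi)$.
\end{proof}

\begin{lemma}\label{lem:step}
There are $\theta,\kappa_3\in(0,1)$, depending only on $n$, with the following property. If $\Phi:B_s\to\R^n$ is harmonic and $\eta=\fint_{B_s}|h_\Phi|\le\kappa_3$, then there is a matrix $A$ with $|A-I|\le C\eta$ and
\[
\fint_{B_{\theta s}}|h_{A\Phi}|\le\theta^{3/4}\eta+C\delta(\Lambda s).
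\]
\end{lemma}

\begin{proof}
Let $\theta\le1/1600$, and let $\bar h$ be the mean of $h_\Phi$ on $B_{\theta s}$. Then $|\bar h|\le\theta^{-n}\eta\le\frac12$ if $\kappa_3$ is small in terms of $\theta$. For $A=(I-\bar h)^{-1/2}$ we have $h_{A\Phi}=A(h_\Phi-\bar h)A$. By \eqref{eq:osc} and Lemma \ref{lem:Q},
\[
\fint_{B_{\theta s}}|h_{A\Phi}|\le C\theta\eta+C\theta^{-n}\bigl(\delta(\Lambda s)+\eta^2\bigr),
\]
with $C$ independent of $\theta$. Choose first $\theta$ and then $\kappa_3$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}\textup{(ii)}]
We may assume that $\delta_\infty=1-\AVR$ is small. Start with the map of Proposition \ref{prop:chart} at scale $100R\theta^{-N}$, and apply Lemma \ref{lem:step} $N$ times. After $i$ steps, the mean of $|h|$ is at most $C\theta^{3i/4}\delta_\infty^{1/2}+C\delta_\infty\le\kappa_3$, so the iteration can continue. Theorem \ref{thm:linear} gives $\E(R)\le C\theta^{3N/4}+C\delta_\infty$. Let $N\to\infty$.
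\end{proof}

\section{Optimal Decay at the Pole}\label{sec:decay}

This section proves Theorem \ref{thm:volume}(iii). If the integral there is infinite, there is nothing to prove. If it vanishes, then $\E\equiv0$ by part (i). Otherwise we rescale the metric so that
\begin{equation}\label{eq:normal}
\int_0^\infty\frac{\delta(s)}{s^{k+1}}\dd s=\eps,
\end{equation}
where $\eps=\eps(n,k)>0$ is a small constant fixed below. The constants $C$ do not depend on $\eps$. By scale invariance, it suffices to prove $\E(R)\le CR^k$. Since $\delta$ is monotone, \eqref{eq:normal} implies
\begin{equation}\label{eq:sum}
\delta(s)\le k\eps s^k,\qquad \sum_{i\ge0}2^{ik}\delta(\Lambda2^{-i})\le C\eps .
\end{equation}

\begin{lemma}\label{lem:X}
There is a harmonic map $X:B_{100}\to\R^n$ with $X(p)=0$ and
\begin{equation}\label{eq:X}
\fint_{B_s}|h_X|\le C\eps^{1/2}s^{3/4}\qquad\text{for }0<s\le100 .
\end{equation}
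For $s\le1$, it distorts distances on $B_s$ by at most $C\eps^{1/2}s$.
\end{lemma}

\begin{proof}
Let $X_0$ be the map of Proposition \ref{prop:chart} on $B_{100}$. Define $X_{i+1}=A_iX_i$ by applying Lemma \ref{lem:step} at scale $100\theta^i$. Let $\eta_i$ be the mean of $|h_{X_i}|$ at that scale. Then $\eta_0\le C\eps^{1/2}$ and $\eta_{i+1}\le\theta^{3/4}\eta_i+C\eps\theta^i$. Hence $\eta_i\le C\eps^{1/2}\theta^{3i/4}\le\kappa_3$ for all $i$.

The products $A_i\cdots A_0$ therefore converge. The limit $X=\lim X_i$ is obtained from $X_i$ by a matrix within $C\eps^{1/2}\theta^{3i/4}$ of $I$. This proves \eqref{eq:X}. The last assertion is Theorem \ref{thm:linear}.
\end{proof}

For $\eps$ small, it follows that $0.9\,r\le|X|\le1.1\,r$ on $B_1$. Also $|h_X|\le C$ on $B_1$ by (E1), and $h_X(p)=0$. We choose the normal coordinates $x$ at $p$ so that $X=x+O(|x|^2)$. In the rest of this section, $O(\cdot)$ refers to Taylor expansions at $p$, and its constants may depend on $M$.

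\begin{lemma}\label{lem:scalar}
Let $0\le m\le k$ be an integer, and let $\max\{0,m-1\}\le\beta\le m$ and $0<\rho\le1$. If $v$ is smooth on $B_\rho$ and $v=O(r^m)$, then
\[
\sup_{0<s\le\rho}s^{-\beta}\fint_{B_s}|v|\le C\Bigl(\rho^{-\beta}\fint_{B_\rho}|v|+\int_{B_\rho}|\Delta v|\,r^{2-n-\beta}\Bigr).
\]
\end{lemma}

\begin{proof}
The properties of $X$ listed above survive a blow-up, so we may take $\rho=1$. Let $N$ be the left side and $K$ the bracket on the right. We may assume $K<\infty$. Then $N<\infty$, because $v=O(r^m)$. By \eqref{eq:L1},
\begin{equation}\label{eq:vq}
\Bigl(\fint_{B_s}|v|^q\Bigr)^{1/q}+s\fint_{B_s}|\nabla v|\le C(N+K)s^\beta\qquad\text{for }s\le\tfrac14 .
\end{equation}
The exponent dual to $q$ is $n$, and $|h_X|^n\le C|h_X|$. Using H\"older's inequality on dyadic annuli and \eqref{eq:X}, we get
\begin{equation}\label{eq:vh}
\int_{B_{1/4}}|v||h_X|\,r^{-n-\beta}\le C\eps^{1/(2n)}(N+K).
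\end{equation}

\smallskip
\noindent\textbf{Step 1. Smooth averages of $v$.}
Let $\psi\in C_c^\infty(\B_3)$, and let $\mathcal N$ be the fundamental solution of $\Delta_0$. Subtract from $\mathcal N*\psi$ its multipole terms of order less than $m$:
\[
\zeta=\mathcal N*\psi-\sum_{|\alpha|<m}\frac{(-1)^{|\alpha|}}{\alpha!}\Bigl(\int_{\R^n}z^\alpha\psi(z)\dd z\Bigr)D^\alpha\mathcal N .
\]
Then $\Delta_0\zeta=\psi$ away from $0$. For $l\le2$,
\begin{equation}\label{eq:zeta}
|D^l\zeta(z)|\le C\|\psi\|_{C^2}\min\bigl\{|z|^{2-n-m-l},|z|^{3-n-m-l}\bigr\}.
\end{equation}
For $s\le1/30$, put $\zeta_s(z)=s^{2-n}\zeta(z/s)$. Since $m-1\le\beta\le m$,
\[
|D^l\zeta_s(z)|\le C\|\psi\|_{C^2}\,s^\beta|z|^{2-n-\beta-l}.
\]
Choose $\chi\in C_c^\infty(\B_{1/5})$ equal to $1$ on $\B_{1/10}$. On $B_1\setminus\{p\}$ define $F=(\chi\zeta_s)\circ X$, which is supported in $B_{1/4}$. Apply Green's formula to $v$ and $F$ outside $B_t$. By \eqref{eq:zeta} and $v=O(r^m)$, the boundary terms are $O(t)$. Hence $\int v\Delta F=\int F\Delta v$.

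We expand $\Delta F$ by \eqref{eq:chain}. The main term is $s^{-n}\psi(X/s)$. The terms containing derivatives of $\chi$ are bounded by $C\|\psi\|_{C^2}s^\beta$. The remaining term is controlled by \eqref{eq:vh}. Therefore
\begin{equation}\label{eq:weak}
\Bigl|s^{-n}\int_{B_1}v\,\psi(X/s)\Bigr|\le C\|\psi\|_{C^2}\,s^\beta\bigl(K+\eps^{1/(2n)}N\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Absorption.}
Fix $\lambda\in(0,1/10)$. Take $\eps$ so small that $X$ distorts distances on $B_{2s}$ by at most $\lambda s$ for all $s\le1/30$. Let $\psi_0\in C_c^\infty(\B_3)$ satisfy $0\le\psi_0\le1$ and $\psi_0=1$ on $\B_2$. For $y\in B_s$, consider the weight
\[
\psi_0\Bigl(\frac{X-X(y)}{\lambda s}\Bigr)\quad\text{on }B_1 .
\]
It equals $1$ on $B_y(\lambda s)$ and vanishes outside $B_y(4\lambda s)$. Let $v_y$ be the mean of $v$ with respect to this weight. By \eqref{eq:weak} and (E2),
\[
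|v_y|\le C_\lambda s^\beta\bigl(K+\eps^{1/(2n)}N\bigr),\qquad
\int_{B_y(4\lambda s)}|v-v_y|\le C\lambda s\int_{B_y(4\lambda s)}|\nabla v| .
\]
Sum over a maximal $\lambda s$-separated subset of $B_s$. The balls $B_y(4\lambda s)$ lie in $B_{2s}$ and have bounded overlap, so \eqref{eq:vq} gives
\[
s^{-\beta}\fint_{B_s}|v|\le C\lambda(N+K)+C_\lambda\bigl(K+\eps^{1/(2n)}N\bigr).
\]
For $1/30\le s\le1$, the left side is at most $CK$. Choosing first $\lambda$ and then $\eps$ small, we obtain $N\le\frac12N+CK$.
\end{proof}

For a homogeneous polynomial $P$, write $|P|=\fint_{\B_1}|P(z)|\dd z$. If $v=P(x)+O(r^{m+1})$ with $P$ homogeneous of degree $m$, then
\begin{equation}\label{eq:leading}
|P|=\lim_{s\to0}s^{-m}\fint_{B_s}|v| .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $P$ be a homogeneous polynomial of degree $m\le k$ with $\Delta_0P=0$. There is a harmonic function $v_P$ on $B_{1/2}$, depending linearly on $P$, such that
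\[
v_P=P(x)+O(r^{m+1}),\qquad \sup_{B_s}\bigl(|v_P|+s|\nabla v_P|\bigr)\le C|P|s^m\quad\text{for }s\le\tfrac14,
\]
and $\fint_{B_{1/2}}|v_P|\le C|P|$.
\end{lemma}

\begin{proof}
The supremum bound follows from the other two properties by Lemma \ref{lem:scalar} and (E1). For $m\le1$, take $v_P=P(X)$. Let $m\ge2$, and suppose that the lemma holds in lower degrees. Put
\[
f=\Delta(P(X))=-h_X^{ij}(\partial_i\partial_jP)(X).
\]
Then $f=O(r^{m-1})$, and \eqref{eq:X} gives $\int_{B_1}|f|\,r^{2-n-i}\le C\eps^{1/2}|P|$ for $0\le i\le m$. Solve $\Delta w_0=f$ with zero boundary values on a fixed smooth domain between $B_{1/2}$ and $B_{3/4}$. By \eqref{eq:potential}, $\fint_{B_{1/2}}|w_0|\le C\eps^{1/2}|P|$.

Suppose that for some $i\le m$ we have a function $w_i$ with
\[
\Delta w_i=f,\qquad w_i=O(r^i),\qquad \fint_{B_{1/2}}|w_i|\le C\eps^{1/2}|P| .
\]
Let $P_i$ be its Taylor term of degree $i$. Since $f=O(r^{i-1})$, we have $\Delta_0P_i=0$. Lemma \ref{lem:scalar} with $\beta=i$ and \eqref{eq:leading} give $|P_i|\le C\eps^{1/2}|P|$. If $i<m$, continue with $w_{i+1}=w_i-v_{P_i}$.

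At the end, $P(X)-w_m$ is harmonic and equals $(P-P_m)(x)+O(r^{m+1})$. For $\eps$ small, the linear map $P\mapsto P-P_m$ has an inverse of norm at most $2$. Composing with this inverse gives $v_P$.
\end{proof}

The constant $\eps$ is now fixed. From here on we use the hypothesis $g_{ij}=\delta_{ij}+O(|x|^k)$.

\begin{lemma}\label{lem:improve}
Let $1\le m\le k$, and let $\Phi:B_{1/2}\to\R^n$ be harmonic with $\Phi=x+O(r^{m+1})$. Suppose that $\fint_{B_s}|h_\Phi|\le Ls^\gamma$ for $s\le1/4$. If $m-1\le\beta\le m$ and $\beta\le2\gamma-\frac12$, then
\[
\fint_{B_s}|h_\Phi|\le C(1+L^2)s^\beta\qquad\text{for }s\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
The hypotheses on $g$ and $\Phi$ give $h_\Phi=O(r^m)$. Put $\rho=1/1600$. By Lemma \ref{lem:Q} and \eqref{eq:sum},
\[
\int_{B_\rho}|\Delta h_\Phi|\,r^{2-n-\beta}\le C\sum_{i\ge2}2^{i\beta}\bigl(\delta(\Lambda2^{-i})+L^22^{-2i\gamma}\bigr)\le C(1+L^2).
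\]
For $s\le\rho$, apply Lemma \ref{lem:scalar} to the entries of $h_\Phi$. For $\rho\le s\le1/4$, the conclusion follows from the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}\textup{(iii)}]
For $m=1,\dots,k$ we construct harmonic maps $\Phi_m:B_{1/2}\to\R^n$ with
\begin{equation}\label{eq:induct}
\Phi_m=x+O(r^{m+1}),\qquad \fint_{B_s}|h_{\Phi_m}|\le Cs^m\quad\text{for }s\le\tfrac14 .
\end{equation}
For $m=1$, take $\Phi_1=X$ and apply Lemma \ref{lem:improve} with $\gamma=\frac34$ and $\beta=1$.

Suppose that \eqref{eq:induct} holds for some $m<k$. Write $\Phi_m=x+P(x)+O(r^{m+2})$, where $P$ is $\R^n$-valued and homogeneous of degree $m+1$. We have $\Delta x^i=O(r^{k-1})=O(r^m)$, so $\Delta\Phi_m=0$ implies $\Delta_0P=0$. Moreover,
\[
h_{\Phi_m}=-(DP+DP^{T})+O(r^{m+1}).
\]
By \eqref{eq:leading} and \eqref{eq:induct}, $|DP+DP^T|\le C$. Euclidean Killing fields are affine, so the map $P\mapsto DP+DP^T$ is injective in degree $m+1\ge2$. Hence $|P|\le C$.

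Apply Lemma \ref{lem:poly} to each component of $P$, and set $\Phi_{m+1}=\Phi_m-v_P$. Then $\Phi_{m+1}=x+O(r^{m+2})$. Since $|\nabla v_P|\le Cs^m$ on $B_s$, we still have $\fint_{B_s}|h_{\Phi_{m+1}}|\le Cs^m$. Now use Lemma \ref{lem:improve} twice: first with $(\gamma,\beta)=(m,m+\frac12)$, and then with $(\gamma,\beta)=(m+\frac12,m+1)$. This proves \eqref{eq:induct} for $m+1$.

For $R\le c$, Theorem \ref{thm:linear} applied to $\Phi_k$ gives $\E(R)\le CR^k$. For $R\ge c$, the same bound follows from $\E\le2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We prove \eqref{eq:main} here and its optimality in the next section. Put $k=\lfloor n/2\rfloor$, so that $1\le k\le n-2$.

By \eqref{eq:dini} and the monotonicity of $\delta$, we have $\delta(s)=o(s^{n-2})$ as $s\to0$. So Theorem \ref{thm:volume}(i) gives $\E(s)=o(s^{(n-2)/2})$. By Lemma \ref{lem:lower}, the first non-zero Taylor term of $g-g_0$ in normal coordinates, if there is one, has degree greater than $(n-2)/2$. That degree is therefore at least $k$, and
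\[
g_{ij}=\delta_{ij}+O(|x|^k).
\]
(This vanishing is also contained in \cite[Proposition 3.2]{HLZ}.) Thus Theorem \ref{thm:volume}(iii) applies.

If $H_p=0$, then $\delta\equiv0$ and $\E\equiv0$. Otherwise put $\rho=H_p^{-1/(n-2)}$. We use \eqref{eq:dini} on $(0,\rho)$ and $\delta\le1$ on $(\rho,\infty)$ to get
\[
\int_0^\infty\frac{\delta(s)}{s^{k+1}}\dd s\le\rho^{n-2-k}\frac{H_p}{n-2}+\frac{\rho^{-k}}k\le2H_p^{k/(n-2)} .
\]
Therefore $\E(R)\le C_nR^kH_p^{k/(n-2)}=C_n(H_pR^{n-2})^{\gamma_n}$. \qed

\section{Sharpness of the Exponents}\label{sec:sharp}

We bound $\E$ from below by a rank argument. For $y,z\in M$, put
\[
K(y,z)=\tfrac12\bigl(r(y)^2+r(z)^2-d(y,z)^2\bigr).
\]
In $\R^n$ this is the inner product. Hence:
\begin{equation}\label{eq:rank}
\parbox{0.84\textwidth}{for points $y_a,z_b\in B_R$, the matrix $(K(y_a,z_b))$ is entrywise within $CR^2\E(R)$ of a matrix of rank at most $n$.}
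\end{equation}

\begin{proposition}\label{prop:cone}
For $n\ge3$ and $0<\lambda\le\frac12$, there is a complete non-parabolic metric on $\R^n$ with $\Ric\ge0$ that satisfies \eqref{eq:expansion} at $p=0$ and has
\[
H_p\le C\lambda,\qquad 1-\AVR\le C\lambda,\qquad \E(2)\ge c\lambda .
\]
\end{proposition}

\begin{proof}
Fix a smooth convex function $\phi$ with $\phi=0$ on $[0,\frac18]$ and $\phi'=1$ on $[\frac14,\infty)$. Put $f=r-\lambda\phi(r)$. The metric $\mathrm dr^2+f^2g_{\mathbb S^{n-1}}$ has non-negative sectional curvature, and $\AVR=(1-\lambda)^{n-1}$. Its Green function is $(n-2)\int_r^\infty f^{1-n}$. Near $p$ this equals $r^{2-n}+H_p$, where
\[
H_p=(n-2)\int_0^\infty\bigl(f(s)^{1-n}-s^{1-n}\bigr)\dd s\le C\lambda .
\]
Take the $n+1$ vertices of a regular simplex inscribed in $\{r=1\}$. Their Euclidean distance is $\ell_0=\sqrt{2(n+1)/n}$. By symmetry, their distances in the new metric all have the same value $\ell\ge\ell_0/2$. The Euclidean edges are not radial and lie in $\{r\ge\frac12\}$, where $f\le(1-\lambda/2)r$. Hence $\ell\le\ell_0-c\lambda$.

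The matrix $K$ of these points has the eigenvalue $\ell^2/2$ with multiplicity $n$, and the eigenvalue $n(\ell_0^2-\ell^2)/2$. All eigenvalues are at least $c\lambda$, so \eqref{eq:rank} gives $\E(2)\ge c\lambda$.
\end{proof}

Letting $\lambda\to0$ proves the optimality of Theorem \ref{thm:volume}(ii), and that of Theorem \ref{main} for $n=3,4$.

\begin{proposition}\label{prop:GH}
Let $n\ge4$ and $k=\lfloor n/2\rfloor$. There is a complete non-parabolic metric on $\R^n$ with $\Ric\ge0$ that satisfies \eqref{eq:expansion} at $p=0$ and has
\[
\delta(s)=O(s^{2k})\quad\text{as }s\to0,\qquad \liminf_{s\to0}s^{-k}\E(s)>0 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A Ricci-flat germ.}
Let $P\ne0$ be a homogeneous harmonic polynomial of degree $k$ in $y_1,y_2,y_3$. Let $\omega$ be a $1$-form on $\R^3$ with $\mathrm d\omega=*\mathrm dP$, whose coefficients are homogeneous polynomials of degree $k$. For small $\lambda>0$, put $V=1+\lambda P$. The Gibbons--Hawking metric \cite{GH}, multiplied by a flat factor,
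\[
g_\lambda=V\sum_{i\le3}\mathrm dy_i^2+V^{-1}(\mathrm dy_4+\lambda\omega)^2+\sum_{i\ge5}\mathrm dy_i^2,
\]
is Ricci-flat on $\B_2$. It satisfies $g_\lambda=g_0+O(|y|^k)$, so $\Rm=O(|y|^{k-2})$.

The Killing field $\xi=\partial_4$ has $|\xi|^2=V^{-1}$ and $\nabla\xi=O(|y|^{k-1})$. For a constant vector $Y$,
\[
\langle\Rm(Y,\xi)\xi,Y\rangle=|\nabla_Y\xi|^2-\tfrac12\nabla^2|\xi|^2(Y,Y)=\tfrac\lambda2D^2P(Y,Y)+O(|y|^{2k-2}).
\]
Since $k\ge2$, the curvature vanishes at $0$ to order exactly $k-2$.

\smallskip
\noindent\textbf{Step 2. A complete metric.}
Fix a cutoff function $\chi\in C_c^\infty(\B_2)$ equal to $1$ on $\B_1$, and put
\[
\hat g=g_0+\chi(g_\lambda-g_0),\qquad \phi=\frac1{4n}\log(1+|y|^{2n}),\qquad g=e^{-2\phi}\hat g .
\]
For $\lambda=0$, the metric $g$ is rotationally symmetric. The derivative of its warping function with respect to arclength is
$1-\frac12|y|^{2n}/(1+|y|^{2n})$,
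which decreases from $1$ to $\frac12$ and has negative derivative for $y\ne0$. So this metric is complete, has Euclidean volume growth, and has positive sectional curvature away from $0$.

For small $\lambda$, on $\B_1$ we have
\[
\Ric_g=(n-2)\bigl(\hat\nabla^2\phi+\mathrm d\phi\otimes\mathrm d\phi\bigr)+\bigl(\hat\Delta\phi-(n-2)|\mathrm d\phi|_{\hat g}^2\bigr)\hat g .
\]
Also $\hat\nabla^2\phi\ge\bigl(\frac12|y|^{2n-2}-C|y|^{2n-1}\bigr)g_0$ and $|\mathrm d\phi|\le C|y|^{2n-1}$, uniformly in $\lambda$. Thus $\Ric_g\ge0$ on a ball $\B_{\rho_0}$ independent of $\lambda$. On $\overline\B_2\setminus\B_{\rho_0}$, we have $\Ric_g>0$ for small $\lambda$ by continuity. Outside $\B_2$, the metric does not depend on $\lambda$.

Fix such a $\lambda>0$. Then $g$ is complete with $\Ric\ge0$. It is non-parabolic because it has Euclidean volume growth. At $0$ we have $\Ric=O(r^{2n-2})$, and $\Rm$ still vanishes to order exactly $k-2$. So in normal coordinates the first non-zero Taylor term of $g-g_0$ has degree $k$. Lemma \ref{lem:lower} gives $\liminf s^{-k}\E(s)>0$.

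\smallskip
\noindent\textbf{Step 3. The volume and the Green function.}
We follow the argument of \cite[Section 4]{HX}. Put $S=\nabla^2r-r^{-1}(g-\mathrm dr^2)$, so that $|S|=O(r^{k-1})$. The traced Riccati equation reads
\[
\partial_r\bigl(r^2\partial_r\log j_p\bigr)=-r^2\bigl(|S|^2+\Ric(\partial_r,\partial_r)\bigr)=O(r^{2k}).
\]
Thus $\log j_p=O(r^{2k})$, and $\delta(s)=O(s^{2k})$. The function $\log j_p$ is smooth in the normal coordinates $x$, and $2k\in\{n-1,n\}$. So near $p$ and away from it,
\[
\Delta r^{2-n}=(2-n)r^{-n}\,x\cdot D\log j_p=r^{-n}T(x)+O(1).
\]
Here $T$ is a homogeneous polynomial of degree $n-1$, which vanishes if $n$ is even. In either case $T$ is an even function, so it is orthogonal to the first spherical harmonics. We can therefore solve $(\Delta_{\mathbb S^{n-1}}+n-1)a=T$ on $\mathbb S^{n-1}$.

The function $G(p,\cdot)-r^{2-n}+r\,a(x/r)$ then has bounded distributional Laplacian near $p$, so it is $C^1$. This proves \eqref{eq:expansion}.
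\end{proof}

On this fixed manifold, an estimate $\E(R)\le C(H_pR^{n-2})^\gamma$ forces $(n-2)\gamma\le k$ as $R\to0$. Likewise, an estimate $\E(R)\le C\delta(\Lambda R)^\gamma$ forces $\gamma\le\frac12$. This completes the proofs of Theorems \ref{main} and \ref{thm:volume}.

\appendix
\section{A Lower Bound for the Gromov--Hausdorff Distance}\label{app}

\begin{lemma}\label{lem:lower}
Suppose that $g=g_0+\mathsf g+O(|x|^{m+1})$ in normal coordinates at $p$, where $\mathsf g\ne0$ has coefficients that are homogeneous polynomials of degree $m$. Then $\liminf_{s\to0}s^{-m}\E(s)>0$.
\end{lemma}

\begin{proof}
Fix $a,b\in\R^n$. After rescaling by $s^{-1}$, the minimizing geodesic from $sa$ to $sb$ converges smoothly to the straight segment as $s\to0$. Comparing the energies of these two curves gives
\[
s^{-2}d(sa,sb)^2=|a-b|^2+s^mT(a,b)+o(s^m),
\]
where
\[
T(a,b)=\int_0^1\mathsf g_{(1-t)a+tb}(b-a,b-a)\dd t .
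\]
By the Gauss lemma, $\mathsf g_z(z,\cdot)=0$. For $z=(1-t)a+tb$ with $0<t<1$, it follows that
\[
\mathsf g_z(b-a,b-a)=t^{-2}\mathsf g_z(a,a)=(1-t)^{-2}\mathsf g_z(b,b).
\]
So every monomial of the polynomial $T$ has degree at least two in $a$ and at least two in $b$. Since $r(sa)=s|a|$, we also have
\[
s^{-2}K(sa,sb)=a\cdot b-\tfrac12s^mT(a,b)+o(s^m).
\]

Suppose that $\E(2s)=o(s^m)$ along a sequence $s\to0$. For $a,b\in\B_1$, apply \eqref{eq:rank} with rows $se_1,\dots,se_n,sa$ and columns $se_1,\dots,se_n,sb$. The determinant of the resulting matrix $s^{-2}K$ is $o(s^m)$ along the sequence. Its coefficient of $s^m$ therefore vanishes, which means that
\[
T(a,b)=\sum_ia_iT(e_i,b)+\sum_jb_jT(a,e_j)-\sum_{i,j}a_ib_jT(e_i,e_j).
\]
Every monomial on the right is linear in $a$ or in $b$. Hence $T=0$. But $t^{-2}T(a,a+tv)\to\mathsf g_a(v,v)$ as $t\to0$, so $\mathsf g=0$. This is a contradiction.
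\end{proof}

\end{document}
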